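\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\A{\mathbf A}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cJ{\mathcal J}
\def\cB{\mathcal B}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\def\cK{\mathcal K}
\def\TS{\operatorname{TS}}
\def\Spec{\operatorname{Spec}}
\def\ad{\operatorname{ad}}
\def\dd{\mathrm d}
\def\fd{\mathfrak d}
\def\p{\partial}
\def\ph{\varphi}
\def\bv{\varpi}

\title[Deformation quantization in polynomial time]
{Deformation quantization of polynomial Poisson algebras in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
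We show that, for a fixed number $d$ of variables and a fixed degree, a deformation quantization of any polynomial Poisson bracket over $\Q$ can be computed to order $N$ in time $N^{O(d)}$ times a polynomial in the size of the coefficients. The computation is a recursion of Fedosov type in which no choice ever has to be revised, and it involves neither graphs nor integrals. It rests on two facts. After removing a subset of codimension three, blowing up and extracting square roots, every Poisson bracket comes from a symplectic Lie algebroid. The obstructions to quantizing this algebroid all vanish, although the group in which they lie may be infinite-dimensional. As a result we obtain, to all orders, the correction terms which give the quantized enveloping algebra of Penkava and Vanhaecke the Poincar\'e--Birkhoff--Witt property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

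Let $\A=\F[x_1,\dots,x_d]$ be a polynomial algebra over a field of characteristic zero, with a Poisson bracket $\{x_i,x_j\}=X_{ij}$. A deformation quantization of $\A$, in the sense which goes back to \cite{bffls}, is an associative product
\begin{equation*}
  f\star g=fg+h\pi_1(f,g)+h^2\pi_2(f,g)+\cdots
\end{equation*}
on $\A[[h]]$ with $\pi_1=\frac12\{\cdot\,,\cdot\}$. As in \cite{pv} we require that $\pi_n(g,f)=(-1)^n\pi_n(f,g)$. By Gerstenhaber's theory \cite{ger}, associativity at order $n$ is a linear equation for $\pi_n$ once the earlier cochains are known. This does not give an algorithm. The equation has many solutions, and a wrong choice may be detected only at a later order.

Penkava and Vanhaecke \cite{pv} met this difficulty at the first place where it occurs. They computed a third order quantization of an arbitrary polynomial bracket and identified it with the enveloping algebra defined by the relations $x_i\otimes x_j-x_j\otimes x_i=h\,\sigma(X_{ij})$, where $\sigma$ is symmetrization. They found that it does not extend to order four in general, and they found a correction term of order $h^3$ after which it does. One would like to know how to go on, and at what cost.

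That it is possible to go on is Kontsevich's theorem \cite{kon}. His formula for $\pi_n$ is a sum over graphs whose number grows faster than any exponential in $n$, each weighted by an integral. It has been evaluated to order four by Buring and Kiselev \cite{buk} and to order six by Banks, Panzer and Pym \cite{bpp}. Dolgushev \cite{dol2} gave a recursion with rational coefficients, which again takes place in the space of all graphs. Dito \cite{dito} and Willwacher \cite{wil} showed that no universal formula can avoid graphs with oriented cycles, such as those in the correction term of \cite{pv}. For symplectic brackets the situation is much better, because Fedosov's recursion \cite{fed} takes place in a power series ring in a fixed number of variables. To our knowledge, no method which works for all brackets and whose cost is polynomial in the order has been available.

We give such a method. Our main result, Theorem~\ref{main}, says the following.

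\smallskip
\noindent\emph{For every $d$ and $e$ there is an algorithm which takes a Poisson bracket on $\Q[x_1,\dots,x_d]$ of degree at most $e$, with coefficients of at most $\ell$ binary digits, and computes the cochains $\pi_1,\dots,\pi_N$ of a formal deformation quantization in $O(N^{\kappa d}\ell^\kappa)$ bit operations. Here $\kappa$ is an absolute constant.}
\smallskip

No assumption is made on the rank or on the singularities of the bracket. An exponent which is linear in $d$ is what one should expect, since the Moyal product already has about $N^d$ terms up to order $N$. The algorithm also produces the correction terms $Z_{ij}^{(n)}\in\A$ in relations
\begin{equation}\label{relations}
  x_i\otimes x_j-x_j\otimes x_i=\sigma\bigl(hX_{ij}+h^3Z^{(3)}_{ij}+h^5Z^{(5)}_{ij}+\cdots\bigr)
\end{equation}
for which the Poincar\'e--Birkhoff--Witt theorem holds to all orders.

The idea is that Fedosov's recursion can be made to work for every bracket. Nest and Tsygan \cite{nt} extended it to symplectic Lie algebroids, and related classes of degenerate brackets were treated in \cite{dils,ls}. These are special classes; see \cite{ran} for the question of which brackets come from such an algebroid. We show that every bracket does so after three modifications. We remove a subset $Z$ of codimension at least three from $X=\Spec\A$, we perform Poisson blow-ups in the sense of Polishchuk \cite{pol}, and we extract square roots along a divisor. A much finer desingularization is known in dimension three \cite{lmpz}, but we need one only in codimension two, and there it exists in every dimension.

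The price is that the resulting space is not affine. As in \cite{nt,bk}, Fedosov's recursion then has ambiguities in $H^1(\cO)$ and obstructions in $H^2(\cO)$. In our case the first group is zero, which is why no choice ever has to be revised. The second group is $H^2(X\setminus Z,\cO)$, and it is infinite-dimensional even for the linear bracket of $\mathfrak{sl}_2$. The central step of the paper is the proof that the obstructions vanish all the same. We use for it the globalization of Kontsevich's formula by jets \cite{kon,dol,cal,yek}, its graded version \cite{cf}, and the resolutions known as Fedosov dg manifolds \cite{lsx}. The compatibility of formality with a Lie algebroid anchor, of which we prove the case that we need, is close to a problem considered in \cite{ek}.

Two limitations should be stated. Kontsevich's theorem enters the proof that the algorithm never gets stuck, although it plays no part in the algorithm, so we do not obtain a new proof of existence. Also, the constant in the running time depends on $d$ and $e$ through a resolution of singularities, and we do not estimate it.

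The paper is organized as follows. Section~2 constructs the symplectic Lie algebroid. In Section~3 we write down Fedosov's equation for it and show that a solution gives a deformation quantization and the relations (\ref{relations}). In Section~4 we prove that a solution exists. Section~5 bounds the cost of the recursion and contains the main theorem. Section~6 describes the algebroid in some examples, among them a bracket for which the enveloping algebra of \cite{pv} fails at order four.

\section{Symplectic models of polynomial Poisson algebras}

A bracket in characteristic zero is defined over a finitely generated field, so we assume that $\F\subset\C$. We denote by $\bv$ the Poisson bivector, which we assume to be non-zero, and by $2\rho$ its generic rank. Let $K$ be the fraction field of $\A$, and let $\cF$ be the $K$-span of the Hamiltonian vector fields. It has dimension $2\rho$ and is closed under the Lie bracket.

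We say that $\bv$ is \emph{tangent} to a reduced divisor $D$ on a smooth variety $M$ when the Hamiltonian vector fields preserve the ideal of $D$. If $D$ has simple normal crossings, this means that $\bv$ is a section of $\Lambda^2T_M(-\log D)$. We will use the fact that a derivation which preserves an ideal preserves its minimal primes \cite{sei}.

Suppose that $\bv$ is tangent to a simple normal crossing divisor $D=D_1+\dots+D_r$, with local equations $z_1,\dots,z_r$. In order to have square roots of these equations we introduce
\begin{equation}\label{root}
  Y=\Spec_M\bigoplus_{n\in\mathbb Z^r}\cO_M\Bigl(-\sum_a\lceil n_a/2\rceil D_a\Bigr)s^{-n},
\end{equation}
where $s_1,\dots,s_r$ are new variables. Locally $Y$ is obtained by adjoining $s_a$ and $u_a^{\pm1}$ to $\cO_M$, with $z_a=s_a^2u_a$. Thus $Y$ is smooth. The torus $G=\mathbb G_m^r$ acts on it by scaling the $s_a$, the fibres of $Y\to M$ are its orbits, and the invariant functions are those of $M$. Sections of $T_M(-\log D)$ lift to vector fields on $Y$ which kill the $s_a$. In particular $\bv$ lifts to an invariant Poisson structure on $Y$.

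\begin{dfn}
A \emph{symplectic model} of $\A$ consists of the following data.
\begin{enumerate}
\item A closed subset $Z\subset X$ of codimension at least three, and a composition $M\to X\setminus Z$ of blow-ups with smooth centres of codimension two. At each stage $\bv$ must lift to a regular bivector which is tangent to the exceptional divisor.
\item A simple normal crossing divisor $D$ on $M$ to which $\bv$ is tangent, with its associated variety $Y$.
\item A $G$-stable locally free subsheaf $\cE\subset T_Y$, closed under the Lie bracket, such that $\bv$ is a non-degenerate section of $\Lambda^2\cE$.
\end{enumerate}
\end{dfn}

The inclusion $\cE\subset T_Y$ is one of sheaves and may drop rank. The inverse $\omega$ of $\bv$ is a closed 2-form on the Lie algebroid $\cE$, by the Jacobi identity.

\begin{lma}\label{blowup}
Let $\bv$ be tangent to a reduced divisor $D$ on a smooth variety, and let $C$ be a smooth component of codimension two of the singular locus of $D$. Then $\bv$ lifts to the blow-up along $C$ and is tangent to the exceptional divisor.
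\end{lma}
\begin{proof}
The Hamiltonian vector fields preserve the ideal of the singular locus of $D$, hence the ideal $I$ of $C$. We claim that $\{I,I\}\subset I^2$. This can be checked in the completed local ring $(O,\mathfrak m)$ of the generic point of $C$. The bracket makes $\mathfrak m/\mathfrak m^2$ into a two-dimensional Lie algebra over the residue field, and we must show that it is abelian.

If it is not, choose generators $x,y$ of $\mathfrak m$ with $\{x,y\}\equiv y \bmod\mathfrak m^2$. The derivation $\{x,\cdot\}$ acts on the associated graded ring as $y\,\p/\p y$. Its generalized eigenspaces therefore define a grading $O=\prod_{j\ge0}O_j$. We may take $y\in O_1$. Then $O_j=y^jO_0$, and $O_0$ is a discrete valuation ring with uniformizer $x$. The ideal of $D$ is principal and stable under $\{x,\cdot\}$, so it has a homogeneous generator, which we can take to be $x^ay^b$. Since $D$ is reduced and singular along $C$, we have $a=b=1$. But $\{y,xy\}\equiv-y^2\bmod\mathfrak m^3$ is not a multiple of $xy$. This contradiction proves the claim.

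Now take local coordinates $x,y,w_i$ with $I=(x,y)$, and consider the chart of the blow-up with coordinates $x$, $v=y/x$, $w_i$. There $I=(x)$. The brackets $\{x,w_i\}$ and $\{x,v\}=\{x,y\}/x$ are divisible by $x$, and $\{v,w_i\}=(\{y,w_i\}-v\{x,w_i\})/x$ is regular.
\end{proof}

\begin{thm}\label{model}
Every polynomial Poisson algebra with a non-zero bracket has a symplectic model.
\end{thm}
\begin{proof}
Start with the reduced divisorial part of the zero locus of $\bv^\rho$. The Hamiltonian vector fields preserve $\bv^\rho$, so $\bv$ is tangent to this divisor. Its singular locus has finitely many points of codimension two in $X$. Over each of them we apply embedded resolution of curves in a regular two-dimensional scheme. This takes finitely many blow-ups, each along a codimension two component of the singular locus of the reduced total transform.

A closed subset of codimension at least three in one of these blow-ups has an image of codimension at least three in $X$. After removing finitely many such images we may therefore assume that all centres are smooth and that the final total transform $D$ has simple normal crossings. By Lemma~\ref{blowup} we obtain (1) and (2). Moreover $\bv$ has rank $2\rho$ at every point of codimension one of $M\setminus D$.

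Next we work in the local ring of a component $D_a$, with uniformizer $z$ and valuation $\nu$. There are two natural lattices in $\cF$,
\begin{equation*}
  \Lambda_1=\cF\cap T_M(-\log D),\qquad \Lambda_0=\bv^\sharp\,\Omega^1_M(\log D).
\end{equation*}
Both are closed under the Lie bracket. For $\Lambda_0$ this holds because it is spanned by the Hamiltonian vector fields of regular functions and of $\log z$, and $\{f,z\}/z$ is regular. The lattice $\Lambda_1$ is a direct summand of $T_M(-\log D)$ and $\bv\in\Lambda^2\Lambda_1$. By the normal form for skew matrices over a discrete valuation ring, $\Lambda_1$ has a basis $e_1,\dots,e_{2\rho}$ such that
\begin{equation*}
  \bv=\sum_{i=1}^\rho z^{w_{2i}}\,e_{2i-1}\wedge e_{2i},\qquad w_{2i-1}=w_{2i}\ge0 .
\end{equation*}
The vector fields $z^{w_i}e_i$ then form a basis of $\Lambda_0$. Write $[e_i,e_j]=\sum_lc_{ij}^le_l$. Since $e_i(z)/z$ is regular, the fact that $\Lambda_1$ and $\Lambda_0$ are closed under the bracket gives
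\begin{equation}\label{two}
  \nu(c_{ij}^l)\ge0,\qquad \nu(c_{ij}^l)\ge w_l-w_i-w_j .
\end{equation}

On $Y$ we can form the lattice halfway between the two. At the generic point of the divisor $s_a=0$, let $\cE_a$ be spanned by the vector fields $s_a^{w_i}e_i$. Since $z=s_a^2u_a$, the bivector $\bv$ is non-degenerate on $\cE_a$. The structure functions of $\cE_a$ are $s_a^{w_i+w_j-w_l}c_{ij}^l$, and their order along $s_a=0$ is $2\nu(c_{ij}^l)+w_i+w_j-w_l$. This is non-negative, as one sees by adding the two inequalities (\ref{two}). Hence $\cE_a$ is closed under the bracket.

Let $\cE$ be the sheaf of regular vector fields on $Y$ which lie generically in the span of $\cF$ and belong to each $\cE_a$. It is coherent, reflexive and $G$-stable. At a point of codimension one which is not on any divisor $s_a=0$, it is the image of $\bv^\sharp$, which has constant rank there. A reflexive sheaf on a smooth variety is locally free outside codimension three. The bad set is a union of fibres of $Y\to M$, and we remove it by enlarging $Z$. The conditions in (3) now hold in codimension one, hence everywhere.
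\end{proof}

\section{The Fedosov equation and the quantized enveloping algebra}

Since $Y$ is not affine, we need a commutative form of the \v Cech complex. Consider a finite number of finite covers of $Y$ by $G$-stable open sets. A \emph{face} $\tau$ is a choice of a non-empty set of members from each cover. We write $U_\tau$ for the intersection of the chosen members, which we require to be affine, and $\Delta_\tau$ for the corresponding product of simplices. For an equivariant sheaf $\mathcal S$, the Thom--Sullivan complex $\TS(\mathcal S)$ consists of the families
\begin{equation*}
  \alpha_\tau\in\Omega(\Delta_\tau)\otimes\Gamma(U_\tau,\mathcal S)^G
\end{equation*}
of polynomial differential forms which are compatible with restriction to faces. Tensor products with sheaves of formal power series are always completed. We denote the exterior derivative along the simplices by $\dd_\Delta$.

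Dupont's explicit homotopy \cite{dup} contracts $\TS(\mathcal S)$ onto the \v Cech complex. So its cohomology is $H^*(Y,\mathcal S)^G$ when $\mathcal S$ is quasi-coherent. Given data on the open sets $U_\tau$ of the vertices, we can \emph{average} them by using the barycentric coordinates as a partition of unity.

Fix a symplectic model. Let $W=\hat S(\cE^*)[[h]]$ be the bundle of Weyl algebras, with the fibrewise Moyal product $\circ$ defined by $\bv$, and put
\begin{equation*}
  \mathbf B=\TS(\Lambda\cE^*\otimes W),\qquad [a,b]_h=h^{-1}(a\circ b\mp b\circ a).
\end{equation*}
A local frame of $\cE^*$ gives coordinates $y^a$ in $W$ and 1-forms $\theta^a$. The \emph{degree} of an element of $\mathbf B$ is its total degree as a form. Its \emph{weight} is defined by giving weight $1$ to $y^a$ and $\theta^a$, weight $2$ to $h$, and weight $0$ to the forms on the simplices. The bracket lowers the weight by two and involves only even powers of $h$.

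Let $\delta=\sum\theta^a\,\p/\p y^a$, and let $\vartheta$ be the element, bilinear in $\theta$ and $y$, for which $[\vartheta,\cdot]_h=-\delta$. Then $[\vartheta,\vartheta]_h$ is a constant multiple of $\omega$. At each vertex choose an invariant $\cE$-connection on $\cE$ which preserves $\omega$; one exists because $U_\tau$ is affine and $G$ is a torus. Let $\nabla'$ be the average of these connections and put $\nabla=\dd_\Delta+\nabla'$. Then $\nabla^2=[R,\cdot]_h$, where $R$ is quadratic in $y$ and has components of weights $3$ and $4$.

The \emph{Fedosov equation} for an element $\gamma\in\mathbf B^1$ of weight at least $3$ is
\begin{equation}\label{fedosov}
  R+\nabla\vartheta+\nabla\gamma-\delta\gamma+\tfrac12[\gamma,\gamma]_h=0 .
\end{equation}
It says that the curvature of $\nabla+[\vartheta+\gamma,\cdot]_h$ is exactly $\frac12[\vartheta,\vartheta]_h$. If we put $\p_0=\dd_\Delta-\delta$, its component of weight $m$ reads
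\begin{equation}\label{recursion}
  \p_0\gamma_m=-(R+\nabla\vartheta)_m-\nabla'\gamma_{m-1}-\tfrac12\sum_{i+j=m+2}[\gamma_i,\gamma_j]_h .
\end{equation}
Only $\gamma_3,\dots,\gamma_{m-1}$ occur on the right.

\begin{lma}\label{cohom}
The cohomology of $(\mathbf B,\p_0)$ is $H^*(X\setminus Z,\cO)[[h]]$. In particular $H^0=\A[[h]]$ and $H^1=0$.
\end{lma}
\begin{proof}
The usual Koszul homotopy $\delta^{-1}$ anticommutes with $\dd_\Delta$. It contracts $\mathbf B$ onto its scalar part $\TS(\cO_Y)[[h]]$. We have $H^*(Y,\cO)^G=H^*(M,\cO)$, and a blow-up with smooth centre does not change the cohomology of $\cO$. The last statement holds because $Z$ has codimension at least three.
\end{proof}

\begin{prp}\label{greedy}
Suppose that (\ref{fedosov}) has a solution after extension of scalars to $\C$. Then every solution $\gamma_3,\dots,\gamma_{m-1}$ over $\F$ of the equations (\ref{recursion}) of weight less than $m$ can be continued by a solution $\gamma_m$ over $\F$. If the former are even in $h$, then $\gamma_m$ can be taken even in $h$.
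\end{prp}
\begin{proof}
Let $\gamma^*$ be a solution over $\C$ which agrees with the given one in weights less than $j$, where $3\le j<m$. Then $\p_0(\gamma^*_j-\gamma_j)=0$. By Lemma~\ref{cohom} we have $\gamma_j^*-\gamma_j=\p_0c$ for some $c\in\mathbf B^0$ of weight $j$. The gauge transformation $\exp[c,\cdot]_h$ fixes the central element $\omega$, so it takes $\gamma^*$ to another solution. The new solution is $\gamma^*-\p_0c$ up to terms of weight greater than $j$. By induction we may assume that $\gamma^*$ agrees with the given solution in all weights less than $m$. Then $\gamma^*_m$ solves (\ref{recursion}).

This equation is linear and defined over $\F$, so it has a solution over $\F$. If its right hand side is even in $h$, the even part of a solution is a solution.
\end{proof}

Let $\gamma$ be a solution of (\ref{fedosov}) which is even in $h$. Then $\nabla-\delta+[\gamma,\cdot]_h$ is a differential on the algebra $\mathbf B$, and its kernel in degree zero is an algebra $\hat\A$. Since $H^1(\mathbf B,\p_0)=0$, the variable $x_i$ lifts to an element $\hat x_i=\sum_m\hat x_{i,m}$ of $\hat\A$ which is even in $h$. It is found by putting $\hat x_{i,0}=x_i$ and solving
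\begin{equation}\label{lift}
  \p_0\hat x_{i,m}=-\nabla'\hat x_{i,m-1}-\sum_{j+l=m+2}[\gamma_j,\hat x_{i,l}]_h .
\end{equation}
Let $S:\A[[h]]\to\hat\A$ be the $\F[[h]]$-linear map which sends a monomial to the symmetrized product of the corresponding $\hat x_i$.

\begin{prp}\label{star}
The map $S$ is bijective, and $f\star g=S^{-1}(Sf\circ Sg)$ is a deformation quantization of $\A$. The cochain $\pi_n$ is a bidifferential operator of order at most $n$ in each argument. With $Z_{ij}^{(n)}=2\pi_n(x_i,x_j)$, the algebra $(\A[[h]],\star)$ is the $h$-adically complete algebra with generators $x_i$ and relations (\ref{relations}).
\end{prp}
\begin{proof}
By Lemma~\ref{cohom}, the term of lowest weight of an element of $\hat\A$ has the form $h^nf$ with $f\in\A$. This is also the lowest term of $S(h^nf)$, so $S$ is bijective and $\star$ is a deformation of the product of $\A$.

The substitution $h\mapsto-h$ is an anti-automorphism of $\hat\A$. It fixes the $\hat x_i$, hence their symmetrized products, and this gives $\pi_n(g,f)=(-1)^n\pi_n(f,g)$. In particular $\pi_1$ is an antisymmetric cocycle, hence a biderivation. The component $\hat x_{i,1}$ is the differential of $x_i$, viewed as a linear function on $\cE$. So $[\hat x_i,\hat x_j]_h$ has lowest term $X_{ij}$, and $\pi_1=\frac12\{\cdot\,,\cdot\}$.

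For $u\in\hat\A$, let $L(u)$ be left multiplication by $u$, transported to $\A[[h]]$ by $S$. Put $\xi=\sum c_i\hat x_i$, with indeterminates $c_i$. Then $S(e^{c\cdot x})=e^\xi$ and
\begin{equation*}
  \frac{\p}{\p c_i}e^\xi=\sum_{j\ge0}\frac{(\ad\xi)^j\hat x_i}{(j+1)!}\circ e^\xi .
\end{equation*}
The $j$-th coefficient is homogeneous of degree $j$ in $c$ and lies in $h^j\hat\A[c]$. It follows that
\begin{equation*}
  L(\hat x_i)=x_i-\sum_{\beta\neq0}h^{|\beta|}L(u_{i\beta})\,\p^\beta
\end{equation*}
for certain $u_{i\beta}\in\hat\A$. Let $\cD$ be the ring of series $\sum h^nP_n$ in which $P_n$ is a differential operator of order at most $n$. If all $L(u)$ lie in $\cD$ modulo $h^n$, then the $L(\hat x_i)$, and therefore all $L(u)$, lie in $\cD$ modulo $h^{n+1}$. Hence $\pi_n$ has order at most $n$ in its second argument, and by symmetry in the first.

Finally, the relations (\ref{relations}) hold in $(\A[[h]],\star)$, because the symmetrized $\star$-product of the factors of a monomial is that monomial. In the terminology of \cite[Section~7]{pv}, the deformation is balanced. The symmetric tensors span the algebra defined by (\ref{relations}) topologically, and they map bijectively onto $\A[[h]]$. So there are no other relations.
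\end{proof}

\section{The vanishing of the obstructions}

It remains to solve (\ref{fedosov}), for which we may work over $\C$. The plan is to attach an obstruction problem to every Lie algebroid with a Poisson bivector. This problem is trivially solvable for the tangent bundle of $X$, and for $\cE$ it is the Fedosov equation. We will pass from one to the other in steps.

Let $U_n$ be the components of Kontsevich's $L_\infty$-morphism from polyvector fields to polydifferential operators on $\hat S(V)$. Here $V$ is a finite-dimensional graded vector space; see \cite{kon}, and \cite{cf} for the graded case. We use the following properties.
\begin{enumerate}
\item[(K1)] Each $U_n$ is a sum of contractions indexed by directed graphs without self-loops, with weights which do not depend on $V$. In particular it is $\mathfrak{gl}(V)$-equivariant. The map $U_1$ is the Hochschild--Kostant--Rosenberg map, and a constant bivector is sent to the Moyal product.
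\item[(K2)] For $n\ge2$, a graph has weight zero if one of its vertices has exactly one outgoing edge and at most one incoming edge \cite[Section~7.3]{kon}. In particular $U_n$ vanishes when one argument is a constant or linear vector field, and when all arguments are vector fields.
\end{enumerate}

Let $\cL$ be a Lie algebroid on a smooth variety, which for the moment we call $Y$. A torus may act, in which case all data are taken to be equivariant. By a \emph{family} over $(Y,\cL)$ we mean a sheaf $\cJ$ of augmented graded $\cO_Y$-algebras, locally isomorphic to $\hat S(V)$, where $V=\cJ^+/(\cJ^+)^2$ is a graded vector bundle. It must carry an $\cO_Y$-linear Poisson bracket of degree zero, and $\Lambda\cL^*\otimes\cJ$ must carry a differential which extends that of $\Lambda\cL^*$ and is a derivation of the product and of the bracket.

A \emph{coordinate system} is a splitting $\ph:V\to\cJ^+$ with coefficients in the polynomial functions on the simplices, compatible with faces. Averaging local splittings produces one. Given $\ph$, a face $\tau$ and a local frame of $V$, we are dealing with a power series ring over $\cR=\Omega(\Delta_\tau)\otimes\Lambda\cL^*$. The bracket becomes a bivector $\Pi$, and the total differential becomes $\dd_\cR+\xi$, where $\xi$ is an $\cR$-linear vector field. Applying Kontsevich's morphism to the Maurer--Cartan element $\xi+h\Pi$ gives
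\begin{equation}\label{curved}
\begin{gathered}
  a\star b=ab+\sum_{n\ge1}\frac{h^n}{n!}U_n(\Pi^n)(a,b),\qquad
  \fd=\dd_\cR+\sum_{n\ge0}\frac{h^n}{n!}U_{n+1}(\xi,\Pi^n),\\
  \Phi=\frac12\sum_{n\ge1}\frac{h^n}{n!}U_{n+2}(\xi,\xi,\Pi^n).
\end{gathered}
\end{equation}
We normalize so that the commutator is $h$ times the bracket to first order. The Maurer--Cartan equation says that this is a curved differential graded algebra: $\star$ is associative, $\fd$ is a derivation, $\fd^2=[\Phi,\cdot]$ and $\fd\Phi=0$.

A change of frame by an invertible matrix over $\cR$ conjugates $\xi$ and adds a linear vector field to it. By (K1) and (K2), the structure (\ref{curved}) is therefore independent of the frame. It defines a curved algebra $\cK(\cJ)$ with underlying space $\TS(\Lambda\cL^*\otimes\cJ)[[h]]$.

\begin{dfn}
The family $\cJ$ is \emph{unobstructed} if there is an element $b\in h\cK(\cJ)$ of degree one with $\Phi+\fd b+b\star b=0$.
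\end{dfn}

A homomorphism of curved algebras, by which we mean a linear map that preserves $\star$, $\fd$ and $\Phi$, takes solutions to solutions. The following converse is standard.

\begin{lma}\label{transport}
Let $f:\cK\to\cK'$ be a homomorphism of curved algebras as above which is a quasi-isomorphism modulo $h$. If the equation for $b$ can be solved in $\cK'$, then it can be solved in $\cK$.
\end{lma}
\begin{proof}
Let $b'$ be a solution in $\cK'$. Suppose that $b$ is a solution modulo $h^n$ in $\cK$ and that $f(b)=b'+h^nz$. For $n=1$ we can take $b=0$. Write $\Phi+\fd b+b\star b=h^no$. Modulo $h$, the element $o$ is a cocycle and $f(o)=\fd z$. So $o$ is exact modulo $h$, and after changing $b$ by a multiple of $h^n$ we may assume that it vanishes modulo $h$. Then $z\equiv f(z')+\fd w$ modulo $h$, where $z'$ is a cocycle modulo $h$. Subtracting $h^nz'$ from $b$, and applying to $b'$ the gauge transformation generated by $-h^nw$, gives the hypothesis for $n+1$.
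\end{proof}

Adding a cover to those already chosen gives a homomorphism of the kind in the lemma. Two coordinate systems $\ph$ and $\ph'$ are joined by $(1-t)\ph+t\ph'$, and evaluation at either end of the interval is again such a homomorphism. So being unobstructed does not depend on the covers or on the coordinates. It is also preserved when a family is pulled back along a morphism of Lie algebroids, for instance when it is restricted to an open set.

The basic example is the jet algebra $J(\cL)=\operatorname{Hom}_{\cO}(U(\cL),\cO)$ with its Grothendieck connection \cite[Section~2]{nt}, \cite{cal}. Here $V=\cL^*$. The Taylor expansion $t:\cO_Y\to J(\cL)$ is a quasi-isomorphism onto the complex $\Lambda\cL^*\otimes J(\cL)$ over every affine open set. A section $r$ of $\Lambda^2\cL$ with $[r,r]=0$ makes $J(\cL)$ into a family, and $t$ is a Poisson map for the image of $r$ in $\Lambda^2T_Y$. We say that $(Y,\cL)$ is unobstructed when this family is. The bivector will always be clear from the context.

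\begin{prp}\label{anchor}
The pair $(Y,\cL)$ is unobstructed for $r$ if and only if $(Y,T_Y)$ is unobstructed for the image of $r$ under the anchor.
\end{prp}
\begin{proof}
We compare both with a third family, in which there are odd coordinates. Let $Q$ be the differential of the algebra $\mathcal C=\Lambda\cL^*\otimes J(\cL)$. Let $\cJ$ be the completion of $\cO_Y\otimes_\C\mathcal C$ along the kernel of its natural map to $\cO_Y$. This is a family over $(Y,T_Y)$. Its differential is the sum of the de Rham differential of the first factor and of $Q$, and its bracket is that of the second factor. It has two subalgebras which are stable under the differential. One is $J(T_Y)$, the completion of $\cO_Y\otimes t(\cO_Y)$. The other is the completion $\cB$ of $\cO_Y\otimes\Lambda\cL^*$. We use a coordinate system adapted to each.

\emph{First coordinate system.} The bundle $V$ lies in degrees $0$ and $1$, with $V^0=\Omega^1_Y\oplus\cL^*$ and $V^1=\cL^*$. The linear part of $Q$ maps $V^0$ onto $V^1$, and its kernel is the cotangent bundle of $J(T_Y)$. On an affine open set we obtain a splitting which commutes with $Q$ as follows. Split the kernel into $J(T_Y)$, lift a complement of it arbitrarily, and apply $Q$ to these lifts. We average such splittings. Locally we then have coordinates $x,y,\theta$, where the $x$ are coordinates of $J(T_Y)$ and $Q=\sum\theta^a\,\p/\p y^a$. We have $\xi=Q+\eta$, where $\eta$ has coefficients in $\cR^1$ and has degree zero with respect to the grading of $\cJ$.

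By (K2), the linear vector field $Q$ contributes to (\ref{curved}) only through $U_1$. Both $\eta$ and $\Pi$ commute with $Q$. On functions of $x$ they restrict to the data $\eta_0$ and $\Pi_0$ of the family $J(T_Y)$. By the formal Poincar\'e lemma, the cohomology of the polyvector fields with respect to $[Q,\cdot]$ consists of the polyvector fields in $x$ alone. Therefore $\eta-\eta_0$ and $\Pi-\Pi_0$ are $Q$-exact.

Now evaluate one of the terms $U_n(\eta,\dots,\Pi,\dots)$ on functions of $x$. By (K1), $U_n$ commutes with $Q$. Hence the result differs from the one obtained from $\eta_0$ and $\Pi_0$ by a $Q$-exact element of $\cR\otimes\cJ^0$. Such an element is zero, because $\cJ$ has nothing in negative degree. So the inclusion $\cK(J(T_Y))\to\cK(\cJ)$ is a homomorphism. It is a quasi-isomorphism modulo $h$, again by the Poincar\'e lemma.

\emph{Second coordinate system.} Choose coordinates $v$ for $\cB$ and a coordinate system $\ph$ for $J(\cL)$. Let $\mathcal N\subset\cJ$ be the $\cB^0$-module spanned by $1\otimes\ph(\cL^*)$. Averaging local splittings of $\mathcal N\to\cL^*$ gives coordinates $y$ which form a basis of $\mathcal N$. Together $v$ and $y$ are coordinates of $\cJ$. The bracket is $\cB$-linear, so $\Pi$ has components only along $y$. Write $\xi=\xi'+\xi''$ for the components of $\xi$ along $v$ and along $y$. Since $\cB$ is stable under the differential, the coefficients of $\xi'$ do not depend on $y$.

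Consider a graph with at least two vertices which occurs in (\ref{curved}), and suppose that $\xi'$ is placed at one of its vertices. An edge entering this vertex must be a derivative along $v$, so it must come from another copy of $\xi'$. There is at most one other copy, and the weight vanishes by (K2). Thus $\xi'$ contributes only through $U_1$. This means that $\cK(\cJ)$ is also given by the formulas (\ref{curved}) in the variables $y$ alone, over the base ring $\cR\otimes\cB$ with differential $\dd_\cR+\xi'$.

Over this base ring we may change the frame $y$ to one of the form $1\otimes\ph(\cdot)$. The formulas then become those for $J(\cL)$, with scalars extended along $\Lambda\cL^*\to\cB$. So $c\mapsto1\otimes c$ defines a homomorphism $\cK(J(\cL))\to\cK(\cJ)$. It is a quasi-isomorphism modulo $h$, since $t$ is a quasi-isomorphism from $\TS(\cO_Y)$ to both sides.

The proposition follows by applying Lemma~\ref{transport} to the two homomorphisms.
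\end{proof}

\begin{prp}\label{birational}
Let $p:M'\to M$ be a blow-up with smooth centre of codimension two and exceptional divisor $E$. Suppose that a Poisson structure on $M$ lifts to $M'$ and is tangent to $E$. If $(M,T_M)$ is unobstructed, then so is $(M',T_{M'})$.
\end{prp}
\begin{proof}
Put $\cL=T_{M'}(-\log E)$. The family $p^*J(T_M)$ over $(M',\cL)$ is unobstructed, being a pull-back. There is a natural map $\iota:p^*J(T_M)\to J(\cL)$, which preserves the bracket and the connection and is an isomorphism outside $E$.

Locally $\iota$ is linear in suitable coordinates. Indeed, let $x,y,w_i$ be \'etale coordinates on $M$ in which the centre is $x=y=0$, and consider the chart $y=xv$. For a function $f$ put $\tilde f=t(f)-f$. Then $\tilde x,\tilde y,\tilde w_i$ are coordinates of $p^*J(T_M)$. In $J(\cL)$ we have $t(x)=x(1+\eta)$, where $\eta$ has linear part $\dd x/x$. Therefore
\begin{equation*}
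  \tilde x=x\eta,\qquad \tilde y=x\eta',\qquad\text{where }\eta'=v\eta+\tilde v+\eta\tilde v,
\end{equation*}
and $\eta,\eta',\tilde w_i$ are coordinates of $J(\cL)$.

An average of pairs of splittings which commute with $\iota$ is again such a pair. So we can choose both coordinate systems globally in such a way that $\iota$ is linear. Outside $E$ it is then a change of frame, so it preserves (\ref{curved}). Since $J(\cL)$ is torsion-free, it preserves (\ref{curved}) everywhere. Hence $(M',\cL)$ is unobstructed, and Proposition~\ref{anchor} applies.
\end{proof}

We now return to a symplectic model.

\begin{prp}\label{symplectic}
If $(Y,\cE)$ is unobstructed, then the Fedosov equation has a solution.
\end{prp}
\begin{proof}
The fibres of $J(\cE)$ are symplectic formal discs. Start from any coordinate system and apply Moser's argument with the radial homotopy. This procedure is canonical, hence compatible with faces and with $G$. It gives coordinates in which $\Pi$ is the constant bivector $\bv$. Then $\cK(J(\cE))$ is $\mathbf B$ with the Moyal product.

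The total differential preserves $\Pi$, so it has the form $\nabla+\{H,\cdot\}$, where $H$ vanishes at $y=0$ and the braces denote the fibrewise bracket. The element $H-\vartheta$ has weight at least $3$. Indeed, the Grothendieck connection starts with $-\delta$, and the linear part of a coordinate system does not vary along the simplices. Since the differential has square zero, $R+\nabla H+\frac12\{H,H\}$ does not depend on $y$. Evaluating it at $y=0$ gives
\begin{equation}\label{classical}
  R+\nabla H+\tfrac12\{H,H\}=\tfrac12[\vartheta,\vartheta]_h .
\end{equation}

We compute $\fd$ and $\Phi$ in a single fibre. For formal power series $a,b$ with Hamiltonian vector fields $X_a,X_b$, put
\begin{equation*}
  \fd_a=\sum_{n\ge0}\frac{h^n}{n!}U_{n+1}(X_a,\Pi^n),\qquad
  \Phi(a,b)=\sum_{n\ge1}\frac{h^n}{n!}U_{n+2}(X_a,X_b,\Pi^n).
\end{equation*}
The $L_\infty$-relations say that $\fd_a$ is a derivation of the Weyl algebra, that
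\begin{equation*}
  [\fd_a,\fd_b]-\fd_{\{a,b\}}=[\Phi(a,b),\cdot],
\end{equation*}
and that the cyclic sum of $\fd_a\Phi(b,c)-\Phi(\{a,b\},c)$ vanishes.

Every derivation of the Weyl algebra is of the form $[\hat a,\cdot]_h$, with $\hat a$ unique up to a constant. For $\fd_a$, the coefficient of $h^n$ in $\hat a$ defines an $\mathfrak{sp}$-equivariant map $S^j\to S^{j-2n}$ between spaces of homogeneous polynomials. These representations are irreducible and pairwise non-isomorphic, so $\fd_a=[a,\cdot]_h$. It follows that
\begin{equation*}
  \epsilon(a,b)=\Phi(a,b)-h^{-1}\bigl([a,b]_h-\{a,b\}\bigr)
\end{equation*}
is a scalar. The subtracted term satisfies the same cyclic identity as $\Phi$, so $\epsilon$ is a 2-cocycle. It is $\mathfrak{sp}$-invariant, so it pairs $S^j$ only with $S^j$. It vanishes on linear functions by (K2). For $l$ linear, $a\in S^{j+1}$ and $b\in S^j$, the cocycle identity therefore reduces to $\epsilon(\{l,a\},b)=0$. Hence $\epsilon=0$.

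We have found that $\fd=\nabla+[H,\cdot]_h$ and $2h\Phi=[H,H]_h-\{H,H\}$. Let $b$ be a solution of $\Phi+\fd b+b\circ b=0$, and put $H'=H+hb$. Adding $h$ times this equation to (\ref{classical}) gives
\begin{equation*}
  R+\nabla H'+\tfrac12[H',H']_h=\tfrac12[\vartheta,\vartheta]_h .
\end{equation*}
Since $b$ is divisible by $h$, the element $\gamma=H'-\vartheta$ has weight at least $3$, and it solves (\ref{fedosov}).
\end{proof}

\begin{thm}\label{vanishing}
For every symplectic model of a polynomial Poisson algebra, the equations (\ref{recursion}) and (\ref{lift}) can be solved over $\F$ in every weight, whatever solutions were chosen in the lower weights. Solutions which are even in $h$ exist and define a deformation quantization.
\end{thm}
\begin{proof}
Modulo $h$, the cohomology of $\cK(J(T_X))$ is $H^*(X,\cO)$, which vanishes in degree two. So $(X,T_X)$ is unobstructed, and so is its restriction to $X\setminus Z$. By Proposition~\ref{birational}, $(M,T_M)$ is unobstructed, and by Proposition~\ref{anchor} so is $(M,T_M(-\log D))$.

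The algebroid $T_M(-\log D)$ acts on $Y$. Its pull-back $\cL$ to $Y$ is therefore a Lie algebroid, and the family $J(\cL)$ is the pull-back of its jet family. Hence $(Y,\cL)$ is unobstructed. Two more applications of Proposition~\ref{anchor} show that first $(Y,T_Y)$ and then $(Y,\cE)$ is unobstructed. The theorem now follows from Propositions~\ref{symplectic}, \ref{greedy} and~\ref{star}, together with Lemma~\ref{cohom}.
\end{proof}

\section{Construction of the cochains in polynomial time}

The equations (\ref{recursion}) and (\ref{lift}) are linear, but they live in infinite-dimensional spaces of rational functions. If each step multiplied the orders of the poles by a constant, the cost would be exponential. We will choose the covers so that solving the \v Cech equation does not increase these orders at all.

Fix a symplectic model. Choose a smooth projective variety $\bar M$ with a birational morphism to $\PP^d$ such that $M$ is the inverse image of $X\setminus Z$. Let $x_0=0$ be the hyperplane at infinity. Choose a very ample line bundle $L$ on $\bar M$ such that $L\otimes K_{\bar M}^{-1}$ is ample, and sections $f_0,\dots,f_d$ of $L$ without a common zero. Choose forms $g_0,\dots,g_d$ on $\PP^d$, of the same degree $c$, whose common zeros form the closure of $Z$. If $Z$ is empty we take $g_a=1$.

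We use the two covers of $Y$ by the inverse images of the sets $f_i\ne0$ and of the sets $g_a\neq0$. A face is a pair $\tau=(I,J)$ of non-empty sets of indices. The invariant functions on $U_\tau$ are the regular functions on the complement in $\bar M$ of the ample divisor
\begin{equation*}
  B_\tau=\sum_{i\in I}\operatorname{div}f_i+\sum_{a\in J}\operatorname{div}g_a+\operatorname{div}x_0 .
\end{equation*}
The spaces $H^0(\bar M,\cO(mB_\tau))\subset K$ form a finite-dimensional subcomplex $C_m$ of the total \v Cech complex $C$ of these covers.

\begin{lma}\label{noloss}
Let $m\ge1$. An element of $C_m$ of degree one or two which is a coboundary in $C$ is a coboundary in $C_m$.
\end{lma}
\begin{proof}
Let $P=\F[x_0,\dots,x_d]$. The term of $C_m$ with index $(I,J)$ is the space of sections of $L^{m|I|}\otimes\cO(n)$, where $n=m(c|J|+1)$. Fix $J$. The Koszul complex of $f_0^m,\dots,f_d^m$ on $\bar M$, twisted by $\cO(n)$, is exact. Its terms have no higher cohomology. For the first term this holds because $\bar M\to\PP^d$ is birational, and for the others it is Kodaira's vanishing theorem. So the complex in the direction of $I$ is a resolution of $P_n$.

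It follows that for $j=1,2$ the group $H^j(C_m)$ is the part of degree $m$ of the Koszul cohomology $H^{j+1}(g_0^m,\dots,g_d^m;P)$. If $\mathfrak g$ denotes the ideal generated by the $g_a$, the map from $H^j(C_m)$ to $H^j(C)=H^j(X\setminus Z,\cO)$ is induced by the natural maps
\begin{equation*}
  H^{j+1}(g_0^m,\dots,g_d^m;P)\longrightarrow H^{j+1}_{\mathfrak g}(P)\longrightarrow H^{j+1}_{\mathfrak g}(P)[x_0^{-1}]
\end{equation*}
to local cohomology. We must show that it is injective.

The ideal $\mathfrak g$ has grade at least three. So the first group vanishes for $j=1$. For $j=2$, the first map is the inclusion of the submodule killed by the $g_a^m$. The associated primes of $H^3_{\mathfrak g}(P)$ are the primes of height three which contain $\mathfrak g$. None of them contains $x_0$, so the second map is injective as well.
\end{proof}

Choose a basis of $\cF$ over $K$ in which $\bv$ is constant. In this frame an element of $\mathbf B$ is, on each face, a series in $h$, $y$, $\theta$ and the barycentric coordinates and their differentials, with coefficients in $K$. The Moyal product and $\delta^{-1}$ have constant coefficients.

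For each face choose an effective divisor $B'_\tau$ which has no component in common with $B_\tau$. We take it so large that the vector fields of the frame, their structure functions and the coefficients of $\nabla'$ are regular outside $\Theta_\tau=B_\tau+B'_\tau$. We say that an element has \emph{size at most $m$} if, on every face, its coefficients lie in $H^0(\bar M,\cO(m\Theta_\tau))$ and its degree in the barycentric coordinates and their differentials is at most $m$. Sizes add under $\circ$ and $[\cdot\,,\cdot]_h$. The operator $\nabla'$ raises the size by at most a constant $c_1$.

\begin{lma}\label{size}
There is a constant $c_3$ such that (\ref{recursion}) and (\ref{lift}) have solutions, even in $h$, for which $\gamma_m$ has size at most $c_3(m-2)$ and $\hat x_{i,m}$ has size at most $1+c_3m$.
\end{lma}
\begin{proof}
Let $v$ be a $\p_0$-exact element of degree one or two and of size at most $m$, where $m\geq 1$. Let $v_0$ be its scalar part. Then $v=\p_0(-\delta^{-1}v)+v_0$, and $v_0$ is $\dd_\Delta$-exact. The coefficients of $v_0$ are regular outside $B_\tau$. Since $B_\tau$ and $B'_\tau$ have no common component, they lie in $H^0(\bar M,\cO(mB_\tau))$.

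Integration over the faces takes each coefficient of $v_0$ with respect to $h$ to a coboundary which lies in $C_m$. By Lemma~\ref{noloss} it has a primitive in $C_m$. We turn this into a primitive of $v_0$ by means of Dupont's homotopy. That operator acts only on the barycentric coordinates and raises their degree by a bounded amount. So $v$ has a primitive of size at most $m+c_2$, for a constant $c_2$, and this primitive is even in $h$ if $v$ is.

By Theorem~\ref{vanishing}, the right hand sides of (\ref{recursion}) and (\ref{lift}) are always exact. Take $c_3\ge c_1+c_2$ so large that $R+\nabla\vartheta$ has size at most $c_3-2c_2$. We claim that $\gamma_m$ has size at most $c_3(m-2)-c_2$. By induction, every term on the right of (\ref{recursion}) has size at most $c_3(m-2)-2c_2$. For the brackets this is because $(i-2)+(j-2)=m-2$. The claim follows. In the same way every term on the right of (\ref{lift}) has size at most $1+c_3m-c_2$.
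\end{proof}

We can now put the pieces together.

\begin{thm}\label{main}
There is an absolute constant $\kappa$ with the following property. For all $d$ and $e$ there are an algorithm and a constant $C(d,e)$ such that the following holds. The input of the algorithm is an integer $N\geq1$ and a Poisson bracket on $\Q[x_1,\dots,x_d]$ with $\deg X_{ij}\le e$, whose coefficients have numerators and denominators of at most $\ell$ binary digits. In at most $C(d,e)\,N^{\kappa d}\ell^\kappa$ bit operations it computes the bidifferential operators $\pi_1,\dots,\pi_N$ of a formal deformation quantization over $\Q$ which does not depend on $N$. It also computes, to order $N$, relations (\ref{relations}) which define this quantization.
\end{thm}
\begin{proof}
The zero bracket needs no computation. We first treat a single non-zero bracket, with a model and the above choices given. They are recorded by a finite list of rational functions on $X$, which we call the \emph{data}. The list consists of the frame, its structure functions, the coefficients of the connections, and generators of the finitely generated rings $\bigoplus_mH^0(\bar M,\cO(mB_\tau))$. We add to it a polynomial $q$ such that every function of size at most $m$ is a polynomial of degree $O(m)$ divided by $q^m$. Such a $q$ exists: take a high power of a polynomial which vanishes on $Z$, on the images of the centres and on the images in $X$ of the $\Theta_\tau$. Suppose that the coefficients of the data have $O(\ell)$ digits.

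\emph{The recursion.} We compute $\gamma_m$ and $\hat x_{i,m}$ for $m\le2N+2$ by the procedure of Lemma~\ref{size}. There are at most $d$ variables $y$, at most $d$ variables $\theta$, and $2d$ barycentric coordinates. All sizes are $O(N)$. So we work in vector spaces of dimension $N^{O(d)}$, with bases consisting of monomials divided by a power of $q$.

A basis of $H^0(\bar M,\cO(mB_\tau))$ is found degree by degree. We multiply the bases already found by the generators and select an independent subset. The basis elements are then products of at most $m$ generators. Gaussian elimination, with a fixed rule for the pivots, gives a linear right inverse to the coboundary operator of $C_m$ on its image. The other operations, namely $\nabla'$, $\delta^{-1}$, the bracket and Dupont's homotopy, are given by explicit formulas. Thus each of the $O(N)$ linear or bilinear maps which we use has a matrix which is computed in time $N^{O(d)}\ell^{O(1)}$, and whose entries have a common denominator and numerators of $N^{O(d)}\ell$ digits.

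Let $\Lambda$ be a common denominator for all these matrices and for the initial terms. Let $H$ be a bound for the entries multiplied by $\Lambda$, for the dimensions and for $N$. Both have $N^{O(d)}\ell$ digits. The induction in Lemma~\ref{size} applies to these quantities as well, because $m-2$ is additive in the quadratic terms. It shows that the components of weight $m$ have denominators dividing $\Lambda^{O(m)}$ and numerators at most $H^{O(m)}$. So all numbers which occur have $N^{O(d)}\ell$ digits, and the recursion takes time $N^{O(d)}\ell^{O(1)}$.

\emph{The cochains.} From now on we use one vertex only, and we drop all terms of weight greater than $2N$. The symmetrized products are computed from
\begin{equation*}
  S(x^\alpha)=\frac1{|\alpha|}\sum_i\alpha_i\,\hat x_i\circ S(x^\alpha/x_i).
\end{equation*}
Define the degree of a rational function as the order of its pole at infinity. By Lemma~\ref{size} there is a constant $c_4$ such that the coefficients of $\hat x_{i,m}$ have degree at most $1+c_4m$. So the coefficients of the component of weight $m$ of $S(x^\alpha)$ have degree at most $|\alpha|+c_4m$. Set $y=0$ in the identity
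\begin{equation*}
  S(x^\alpha)\circ S(x^\beta)=\sum_{n\ge0}h^nS\bigl(\pi_n(x^\alpha,x^\beta)\bigr).
\end{equation*}
The result is a triangular linear system for the polynomials $\pi_n(x^\alpha,x^\beta)$. By induction on $n$, it shows that they have degree at most $|\alpha|+|\beta|+2c_4n$. For $|\alpha|,|\beta|,n\le N$ it therefore involves only $N^{O(d)}$ unknowns and only the $S(x^\mu)$ with $|\mu|=O(N)$. By Proposition~\ref{star} these values determine the operators $\pi_n$, through a second triangular system, and they contain the $Z^{(n)}_{ij}$. This stage also takes time $N^{O(d)}\ell^{O(1)}$.

\emph{Dependence on the bracket.} The brackets of degree at most $e$ form an affine variety over $\Q$. Let $T$ be an irreducible closed subvariety other than the origin. Apply Theorem~\ref{model} and make the choices of this section over the function field $\Q(T)$. This involves finitely many varieties, morphisms, sheaves and sections, and they extend to flat families over a dense open subset $T'\subset T$.

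The conditions which we imposed concern smoothness, codimension, normal crossings, local freeness, non-degeneracy, ampleness, common components and poles. After shrinking $T'$, they hold in every fibre, with the same constants. The rings $\bigoplus_mH^0(\cO(mB_\tau))$ are finitely generated over the base. Their formation commutes with passing to a fibre, by Kodaira's vanishing theorem, so their generators specialize to generators. Thus at each rational point of $T'$ we obtain a symplectic model of the corresponding bracket, to which Theorem~\ref{vanishing} applies. The coefficients of its data are the values of finitely many fixed rational functions at that point, so they have $O(\ell)$ digits.

By noetherian induction, finitely many such sets $T'$ cover all non-zero brackets of degree at most $e$. The algorithm stores their equations and their data. It finds a set $T'$ which contains the given bracket, evaluates the data, and proceeds as above.
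\end{proof}

For a fixed bracket over an arbitrary field of characteristic zero, the same proof bounds the number of field operations by $N^{O(d)}$.

\section{Examples}

We describe the symplectic model in three cases, which show why each of its ingredients is there.

Consider first a bracket $\{x,y\}=\ph(x,y)$ on the plane. Here $Z$ is empty, $M$ is an embedded resolution of the curve $\ph=0$, and there are no obstructions to consider. If $\bv$ vanishes to order $w_a$ along $D_a$ as a section of $\Lambda^2T_M(-\log D)$, then $\cE$ is the pull-back of $T_M(-\log D)$ multiplied by $\prod s_a^{w_a}$. For the cusp $\ph=y^2-x^3$ there are three exceptional curves. Along them $\ph$ has orders $2,3,6$, and the log discrepancies are $2,3,5$. So $w_a=0,0,1$, and the square root is needed along the last curve.

At the other extreme, let $\{x,y\}=\p\ph/\p z$, and cyclically, where $\ph(x,y,z)$ has finitely many critical points. The linear bracket of $\mathfrak{sl}_2$ is of this form. We can take for $Z$ the critical set, $Y=X\setminus Z$, and $\cE=\ker\dd\ph$. No blow-up is needed. However, $H^2(Y,\cO)$ is infinite-dimensional as soon as $Z$ is not empty, and the whole content of Theorem~\ref{vanishing} is that the recursion never produces a non-zero class in it.

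Finally, consider the cubic bracket in four variables for which the enveloping algebra was shown in \cite[Section~9]{pv} to fail at order four. It is given by $\{u_1,u_2\}=\{v_1,v_2\}=0$ and
\begin{equation*}
  \bigl(\{u_i,v_j\}\bigr)=
  \begin{pmatrix}
    2v_1v_2-u_1v_1^2&v_2^2-u_2v_1^2\\
    v_2^2-u_2v_1^2&u_1v_2^2-2u_2v_1v_2
  \end{pmatrix}.
\end{equation*}
The determinant of this matrix is $-\mathrm r^2$, where $\mathrm r=v_2^2-u_1v_1v_2+u_2v_1^2$. The divisor $\mathrm r=0$ is singular along the plane $v_1=v_2=0$. Its two branches along this plane are transverse except where $u_1^2=4u_2$, which is a subset of codimension three. We put this subset into $Z$, and a single blow-up then gives simple normal crossings.

Let $\lambda_1,\lambda_2$ be the roots of $\lambda^2+u_1\lambda+u_2$, and put $\mu_i=v_1\lambda_i+v_2$. In these \'etale coordinates $\bv=\pm\sum\mu_i^2\,\p_{\lambda_i}\wedge\p_{\mu_i}$. Up to units, $\cE$ is spanned by the four vector fields $\mu_i^{1/2}\p_{\lambda_i}$ and $\mu_i^{3/2}\p_{\mu_i}$. On this algebroid the recursion (\ref{recursion}) continues to all orders, and the cost of the first $N$ correction terms is polynomial in $N$.

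\end{document}
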